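\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\title{Product-Preserving Rigidification and the Higher Categories of Trimble and May}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{note}[equation]{Note}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Path}{Path}
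\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\sPsh}{\operatorname{Psh}_\Delta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ptop}{\mathfrak{P}^{\mathrm{top}}}
\newcommand{\Eall}{E^{\mathrm{all}}}

\begin{document}
\maketitle

\begin{abstract}
Trimble and May proposed to define weak \(n\)-categories by iterated enrichment, weakening composition by a contractible operad at each stage and keeping interchange strict. We prove that if the operads are cofibrant, then for every \(n\) the resulting category, localized at its equivalences, is the standard \(\infty\)-category of weak \(n\)-categories. The same holds for \((\infty,n)\)-categories. For Trimble's version, formed with the little intervals or any contractible operad of monotone reparametrizations, we prove that every weak \(n\)-category is functorially equivalent to a Trimble \(n\)-category. The main tool is a rigidification of Segal spaces that preserves finite products strictly, and can therefore be applied pointwise and iterated.
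\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In a 1999 lecture \cite{Tr}, Trimble defined a weak \((n+1)\)-category to be a category enriched in weak \(n\)-categories, with composition parametrized by the fundamental \(n\)-groupoid of an operad of paths. This is one of the ten definitions in Leinster's survey \cite{Le}. May \cite{Ma} proposed the same iteration with a contractible operad chosen freely at each stage. Cheng \cite{Ch} developed the general scheme and translated it into globular operads, and Cheng and Leinster \cite{CL} extended Trimble's definition to infinite dimension.

In these definitions composition is a strict functor out of a Cartesian product, so the interchange laws, parametrized by the operads, hold as equalities. Since strict \(3\)-groupoids do not model all \(3\)-types \cite{Si}, one may doubt that so much strictness leaves enough examples. The problem is to compare the Trimble--May categories with the models covered by the unicity theorem of Barwick and Schommer-Pries \cite{BSP}.

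In dimension two this is the homotopy theory of bicategories \cite{La}. In dimension three, Cheng and Corner \cite{CC1} showed that doubly degenerate tricategories with strict interchange yield all braided monoidal categories, and they continue the study of strict interchange in \cite{CC2}. Dunn's additivity theorem \cite{Du} is an analogue for iterated loop spaces. Other work concerns different structures: Henry \cite{He} and Chanavat and Hadzihasanovic \cite{CH} strictify the composition of round diagrams, Bourke and Lobbia \cite{BL} keep interchange weak, and the recent preprint \cite{OAI} on Grothendieck's homotopy hypothesis treats groupoids over coherators. To our knowledge, the comparison problem for the Trimble--May definitions has remained open for general \(n\).

We solve it for every cofibrant choice of operads (Theorem \ref{mainA}). Trimble's operads need not be cofibrant, and for them we prove that every weak \(n\)-category has a functorial model, provided that the reparametrizations are monotone (Theorem \ref{mainB}).

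Our method comes from Gindi \cite{Gi}. He rigidifies the outermost composition of a higher category by applying the coherent realization \emph{pointwise} over the category that indexes the mapping objects, which is possible because the set of objects is constant. He then computes with the necklaces and gadgets of Dugger and Spivak \cite{DS}. To repeat this inside the mapping objects, one needs a realization that preserves products, and the coherent realization does not. We replace necklaces by a family of gadgets over which the realization becomes a filtered colimit. The result preserves products, at the price that composition is parametrized by an operad. This is exactly the weakness that Trimble and May allow.

There are four chapters and an appendix.

\subsection*{Operadic towers}
We give the definitions, state the main results, and construct a nerve functor from any Trimble--May theory to complete \(n\)-fold Segal spaces.

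\subsection*{The path realization}
We attach a gadget to each finite poset and build the product-preserving realization. The gadgets are triangulations of known cube complexes \cite{AOS}. The use of a filtered colimit to obtain products follows Drinfeld's account of geometric realization \cite{Dr}.

\subsection*{The comparison, cofibrant case}
We iterate the pointwise realization and prove Theorem \ref{mainA}. The induction carries along a comparison with the identity functor that itself preserves products.

\subsection*{The comparison, Trimble's case}
Trimble's operads contain all continuous paths in a space. We enlarge the realization so that it contains them too, and prove Theorem \ref{mainB}.

\subsection*{Appendix: Recollections on Segal spaces}
We collect the standard facts that we use, and check that Rezk's completion may be applied pointwise.

\subsection*{Questions}
We leave two points about Trimble's version unresolved. First, we obtain an equivalence of homotopy theories there only after admitting weak functors (Corollary \ref{mainC}). We do not know whether inverting the strict equivalences gives the same result. Second, Trimble's original operad allows paths to backtrack. For that operad we show that all \(n\)-types occur, but we do not show that all weak \(n\)-categories do.

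\section{Operadic towers}

\subsection{Weak enrichment}

All operads are nonsymmetric and have operations in every arity \(k\geq0\). A functor is \emph{Cartesian} if it preserves finite products up to isomorphism. For functors, \(F\simeq F'\) means that they are joined by a finite zig-zag of natural weak equivalences. Weak equivalences of simplicial presheaves are levelwise.

\begin{defn}
Let \(O\) be an operad in a category \(\cU\) with finite products. An \emph{\(O\)-category} \(A\) consists of a set \(\Ob A\), objects \(A(x,y)\) of \(\cU\), and maps
\[
O(k)\times A(x_0,x_1)\times\dots\times A(x_{k-1},x_k)\to A(x_0,x_k)\qquad(k\geq0)
\]
compatible with the unit and composition of \(O\). With strictly structure-preserving functors, these form a category \(\Cat(\cU,O)\).
\end{defn}

Limits of \(O\)-categories are computed on objects and on homs. A Cartesian functor \(F\), applied to the homs, sends an \(O\)-category \(A\) to an \(FO\)-category \(F_*A\). We usually omit restriction along a map of operads from the notation.

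\begin{defn}
A \emph{tower} is a sequence of categories \(\cV_{n+1}=\Cat(\cV_n,O_n)\) in which every \(O_n\) is contractible, and in which \(\cV_0\) is either the category of sets (the \emph{discrete case}) or that of simplicial sets (the \emph{simplicial case}).

Here the \emph{trivial fibrations} of \(\cV_0\) are the bijections, respectively the trivial Kan fibrations. Those of \(\cV_{n+1}\) are the functors that are surjective on objects and trivial fibrations on homs. An operad \(O\) is \emph{contractible} if each \(O(k)\to *\) is a trivial fibration. It is \emph{cofibrant} if maps out of it lift along all operad maps that are trivial fibrations in each arity. A tower is \emph{cofibrant} if all its operads are.
\end{defn}

\begin{defn}
We define Cartesian functors \(\tau\colon\cV_n\to\mathbf{Set}\) and the \emph{equivalences} of \(\cV_n\) inductively. For \(n=0\), take \(\pi_0\) and the weak homotopy equivalences. For \(A\in\cV_{n+1}\), the operad \(\tau O_n\) is terminal, so \(hA=\tau_*A\) is a category; let \(\tau A\) be its set of isomorphism classes. A functor \(f\) is an equivalence if it is one on all homs and \(hf\) is essentially surjective.
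\end{defn}

By induction, \(\tau\) inverts equivalences, and trivial fibrations are equivalences and are stable under composition and pullback. We call every object of \(\cV_0\) a \emph{groupoid}, and we call \(A\in\cV_{n+1}\) a groupoid if \(hA\) and all homs of \(A\) are groupoids.

\begin{example}
Cofibrant towers exist. Indeed, operads in \(\cV_n\) are models of an essentially algebraic theory, so they form a locally presentable category. The aritywise trivial fibrations are detected by lifting against a set of maps, the boundary inclusions of free cells. Applying the small object argument to the map from the initial to the terminal operad gives a cofibrant contractible \(O_n\).
\end{example}

\begin{example}\label{trimble}
Let \(I=[0,1]\). Let \(\Eall(k)\) be the space of continuous maps \(\gamma\colon I\to[0,k]\) with \(\gamma(0)=0\) and \(\gamma(1)=k\). These form an operad under
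\[
(\gamma;\delta_1,\dots,\delta_k)\mapsto(\delta_1\vee\dots\vee\delta_k)\circ\gamma .
\]
Let \(E\subseteq\Eall\) be the suboperad of nondecreasing maps. All these spaces are convex. The points and path spaces of a space \(Z\) form an \(\Eall\)-category \(\Path Z\).

Let \(K\to\Eall\) be a map of topological operads with all \(K(k)\) weakly contractible. The \emph{Trimble tower} of \(K\) is defined together with Cartesian functors \(\Pi_n\) from spaces to \(\cV_n\). Take \(\Pi_0=\pi_0\) or \(\Sing\), and put
\[
O_n=\Pi_nK,\qquad \Pi_{n+1}Z=(\Pi_n)_*\Path Z .
\]
We call the tower \emph{monotone} if \(K\to\Eall\) factors through \(E\). The little intervals operad is an example. Trimble's original choice is \(K=\Eall\).
\end{example}

\subsection{The main results}

In the simplicial case, let \(\cM_n\) be the category of complete \(n\)-fold Segal spaces, with no fibrancy condition (Definition \ref{css}). In the discrete case, let \(\cM_0\) consist of the homotopy discrete simplicial sets, and let \(\cM_{n+1}\) consist of the complete \((n+1)\)-fold Segal spaces with mapping objects in \(\cM_n\). The \(\infty\)-categorical localization \(\cM_n[\mathrm{eq}^{-1}]\) is the standard \(\infty\)-category of \((\infty,n)\)-categories, respectively of weak \(n\)-categories.

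For every tower we will construct a nerve \(N_n\colon\cV_n\to\cM_n\) that preserves and reflects equivalences. The following results are proved in Sections \ref{cofcase} and \ref{trcase}.

\begin{thm}\label{mainA}
For every cofibrant tower and every \(n\geq 0\), the nerve induces an equivalence of \(\infty\)-categories
\[
\cV_n[\mathrm{eq}^{-1}]\xrightarrow{\ \sim\ }\cM_n[\mathrm{eq}^{-1}].
\]
The groupoids correspond to the homotopy types in the simplicial case, and to the \(n\)-types in the discrete case.
\end{thm}

\begin{thm}\label{mainB}
For every monotone Trimble tower and every \(n\geq 0\), there is a functor \(P\colon\cM_n\to\cV_n\) with \(N_nP\simeq\id\).
\end{thm}

\subsection{The Segal nerve}

We use the category of operators of an operad, as in \cite{Th}. Let \(W\) be a simplicial operad with all \(W(k)\) weakly contractible. The category of \(W\)-categories is simplicially enriched, with cotensors formed on homs. Let \([m]_W\) be the free \(W\)-category on the graph \(0\to\dots\to m\), so that \([m]_W(i,j)=W(j-i)\) for \(i\leq j\). These objects span a simplicial category \(\cW\) with
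\[
\cW([l],[m])=\coprod_{\theta\colon[l]\to[m]}W(\theta),\qquad W(\theta)=\prod_{i=1}^lW(\theta(i)-\theta(i-1)).
\]
The projection \(\pi\colon\cW\to\Delta\) is a weak equivalence on mapping spaces. A \(W\)-category \(B\) gives a simplicial presheaf on \(\cW\), namely
\[
B_m=\Map([m]_W,B)=\coprod_{x_0,\dots,x_m}B(x_0,x_1)\times\dots\times B(x_{m-1},x_m).
\]

\begin{defn}
Let \(\fN B\) and \(\fS(W,B)\) be the following models for the homotopy right and left Kan extensions of \(B_\bullet\) along \(\pi\). With \(Q\) the bar resolution of Section \ref{fibrep}, put
\[
(\fN B)_m=\Map_{\cW}(Q\pi^*\Delta^m,\Ex^\infty B_\bullet).
\]
Let \(\fS(W,B)_m\) be the diagonal of the bar construction
\begin{equation}\label{bar}
[j]\mapsto\coprod_{[m]\to[m_0]\xrightarrow{\theta_1}\dots\xrightarrow{\theta_j}[m_j]}W(\theta_1)\times\dots\times W(\theta_j)\times B_{m_j}.
\end{equation}
\end{defn}

\begin{prop}\label{segalnerve}
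\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The maps \(B_m\to\fS(W,B)_m\) are weak equivalences, and \(\fN\simeq\fS(W,-)\).
\item The functor \(\fN\) is simplicial and Cartesian, and \(\fN B\) is a Reedy fibrant Segal space.
\item There are natural vertices \(v_x\in(\fN B)_0\) giving a weak equivalence \(\Ob B\to(\fN B)_0\), and simplicially natural weak equivalences \(B(x,y)\to\fN B(v_x,v_y)\).
\end{enumerate}
\end{prop}

\begin{proof}
Since \(\pi\) is a weak equivalence on mapping spaces, the natural maps \(B_\bullet\leftarrow QB_\bullet\to\pi^*\fS(W,B)\) are weak equivalences. For a presheaf \(Y\) on \(\cW\), write \((TY)_m=\Map_\cW(Q\pi^*\Delta^m,\Ex^\infty Y)\). The map \(\cW(-,[m])\to Q\pi^*\Delta^m\) is a weak equivalence between projectively cofibrant objects, so it induces a weak equivalence \(\mathrm{ev}\colon(TY)_m\to\Ex^\infty Y_m\). Hence
\[
\fS(W,B)\to T\pi^*\fS(W,B)\leftarrow TQB_\bullet\to\fN B
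\]
is a zig-zag of weak equivalences. This proves (i), and shows that \(\fN B\) inherits the Segal condition from \(B_\bullet\). It is Reedy fibrant because \(Q\pi^*\) preserves colimits and sends monomorphisms to projective cofibrations. The rest of (ii) is clear from the formula.

For (iii), choose a vertex of \((\fN[0]_W)_0\). An object \(x\) is a functor \([0]_W\to B\), and we let \(v_x\) be the image of this vertex. Next choose a vertex of the contractible Kan complex \(\fN[1]_W(v_0,v_1)\). The enriched Yoneda lemma turns it into a natural map \(B(x,y)\to\fN B(v_x,v_y)\). Since \((\fN B)_0\) is homotopy discrete, \(\mathrm{ev}\) restricts to a weak equivalence \(\fN B(v_x,v_y)\to\Ex^\infty B(x,y)\). The composite of the two maps is classified by a vertex of the connected complex \(\Ex^\infty W(1)\), so it is homotopic to the canonical weak equivalence.
\end{proof}

By (i), the weak homotopy type of \(\fS(W,B)\) is unchanged by restriction along a map of weakly contractible operads, and by functors that are bijective on objects and weak equivalences on homs. For the terminal operad, \(\fS(*,B)\) is naturally equivalent to the ordinary nerve \(B_\bullet\).

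\subsection{The nerve of a tower}\label{nervetower}

Let \(\cC=\Delta^{\times n}\), with terminal object \(0\). Let \(O\) be a levelwise weakly contractible operad in \(\sPsh(\cC)\), and let \(B\) be an \(O\)-category. For each \(d\in\cC\), the \(O_d\)-category \(B_d\) has the same objects as \(B\). It is also a category over \(W=O_0\), by means of \(O_0\to O_d\). As in \cite{Gi}, we may therefore apply our constructions pointwise. We obtain objects
\[
\fN B\colon d\mapsto\fN(B_d),\qquad\fS(O,B)\colon d\mapsto\fS(O_d,B_d)
\]
of \(\sPsh(\Delta\times\cC)\), which are naturally equivalent. Below, \(R\) is the fibrant replacement and \(\fL\) is the pointwise completion from the appendix.

\begin{defn}
Let \(N_0\) be the inclusion of \(\cV_0\) in \(\cM_0\), and put
\[
N_{n+1}A=\fL\,\fN\bigl((N_n)_*A\bigr).
\]
\end{defn}

\begin{prop}\label{nerveprops}
The functor \(N_n\colon\cV_n\to\cM_n\) is well defined and Cartesian, and it preserves and reflects equivalences. There is a natural bijection \(\tau A\cong\pi_0(N_nA)_0\). Moreover, \(A\) is a groupoid if and only if \(N_nA\) is essentially constant.
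\end{prop}

\begin{proof}
Assume this for \(n\). Then \(N_nO_n\) is levelwise weakly contractible, so the definition makes sense. By Proposition \ref{segalnerve} and Lemma \ref{completion}, \(N_{n+1}A\) lies in \(\cM_{n+1}\), has mapping objects \(N_nA(x,y)\), and has homotopy category naturally equivalent to \(hA\). The remaining claims follow from this and the facts in Section \ref{segal}.
\end{proof}

\begin{lemma}\label{transport}
Let \(P\colon\cU\to\cV_n\) and \(F\colon\cU\to\cM_n\) be Cartesian functors with \(N_nP\simeq F\). Let \(O\) be an operad in \(\cU\) with \(FO\) levelwise weakly contractible, and let \(O_n\to PO\) be a map of operads. Then, naturally in the \(O\)-category \(B\),
\[
N_{n+1}(P_*B)\simeq\fL R\,\fS(FO,F_*B).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{segalnerve}(i) and change of operad, the left side is equivalent to \(\fL R\,\fS(N_nPO,(N_nP)_*B)\).

Now write out \eqref{bar} for \(O\) and \(B\), as a diagram of formal coproducts of objects of \(\cU\). Each summand is a finite product of objects \(O(k)\) and \(B(x,y)\). Any functor \(F'\colon\cU\to\sPsh(\cC)\), Cartesian or not, can be applied to the summands. Taking coproducts and the diagonal gives an object \(\fS_{F'}\). A natural weak equivalence in \(F'\) induces one in \(\fS_{F'}\), and \(\fS_{F'}=\fS(F'O,F'_*B)\) when \(F'\) is Cartesian. Apply this to the zig-zag between \(N_nP\) and \(F\).
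\end{proof}

\section{The path realization}

\subsection{Cubical gadgets}

Let \(\Pos\) be the category of partial orders on the sets \(\{1,\dots,r\}\), \(r\geq0\), with the maps that preserve strict inequalities. We identify any finite poset with an object of \(\Pos\). Ordinal sum \(\oplus\) is a strict monoidal structure. We write \(\sqcup\) for disjoint union and \(1\) for the one-element poset.

\begin{defn}
For \(U\in\Pos\), let \(D(U)\) be the nerve of the poset of down-closed subsets of \(U\). Let \(G(U)\subseteq D(U)\) consist of the chains \(S_0\subseteq\dots\subseteq S_k\) for which \(S_k\setminus S_0\) is an antichain. Both are bi-pointed by \(\varnothing\) and \(U\).
\end{defn}

Inverse image makes \(D\) and \(G\) contravariant functors on \(\Pos\), and
\[
G(U\oplus U')=G(U)\vee G(U'),\qquad G(U\sqcup U')=G(U)\times G(U'),\qquad G(1)=\Delta^1 .
\]

\begin{lemma}\label{anodyne}
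The inclusion \(G(U)\subseteq D(U)\) is inner anodyne.
\end{lemma}

\begin{proof}
Let \(\sigma=(S_0\subsetneq\dots\subsetneq S_k)\) be a simplex outside \(G(U)\). Let \(j\) be least such that \(S_j\setminus S_0\) is not an antichain. Let \(M\) be the union of \(S_0\) with the set of minimal elements of \(S_j\setminus S_0\). Then \(M\) is down-closed, \(S_{j-1}\subseteq M\subsetneq S_j\), and \(M\neq S_0\). Call \(\sigma\) \emph{full} if \(M=S_{j-1}\); in that case \(0<j-1<k\). Deleting \(M\) is a bijection from the full simplices to the other nondegenerate simplices outside \(G(U)\). We call corresponding simplices partners.

Adjoin the full simplices in increasing lexicographic order of
\[
(|S_k\setminus S_0|,\ k,\ -j).
\]
Consider a face \(d_i\sigma\) of a full simplex, with \(i\neq j-1\).
\begin{itemize}
\item If \(i=0\) or \(i=k\), the first entry drops. So the face lies in \(G(U)\), or it or its partner is an earlier full simplex.
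\item If \(0<i<k\) and \(i\neq j\), the face is full, with the same first entry and smaller dimension.
\item If \(i=j<k\), the face is either full of smaller dimension, or its partner has the same first two entries as \(\sigma\) and index \(j+1\).
\end{itemize}
All these faces are thus present when \(\sigma\) is reached. Inductively, each step adjoins exactly one full simplex and its partner, as a pushout of \(\Lambda^k_{j-1}\subseteq\Delta^k\).
\end{proof}

\subsection{A strict rigidification}

Let \(X\) be a Reedy fibrant Segal space. Let \(\Omega\) be a set with a map to the vertices of \(X_0\) that meets every component. All constructions below are natural in \((X,\Omega)\). For \(x,y\in\Omega\), let \(H(U)(x,y)\) be the fibre of
\[
\Map(G(U),X)\to X_0\times X_0
\]
over \((x,y)\), and define \(H'(U)(x,y)\) in the same way from \(D(U)\). These are covariant in \(U\), and \(H(1)(x,y)=H'(1)(x,y)=X(x,y)\). Gluing along the wedge point gives associative and unital maps
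\[
H(U)(x,y)\times H(U')(y,z)\to H(U\oplus U')(x,z).
\]

\begin{defn}
Let \(\fC X\) be the simplicial category with objects \(\Omega\) and
\[
\fC X(x,y)=\hocolim_{U\in\Pos}H(U)(x,y),
\]
where the homotopy colimit is the bar construction.
\end{defn}

\begin{lemma}\label{sweep}
The inclusion \(X(x,y)=H'(1)(x,y)\to\hocolim_UH'(U)(x,y)\) is a weak equivalence. So is \(X(x,y)\to\fC X(x,y)\).
\end{lemma}

\begin{proof}
Restriction to the edge \(\varnothing\subseteq U\) is a natural map \(e\colon H'(U)\to H'(1)\), and it gives a retraction of the first inclusion. We compare the other composite with the identity by moving an extra element from below \(U\) to above it.

Define \(\kappa\colon D(U\sqcup1)\to D(U)\) by \(\kappa(S)=S\cap U\) if \(S\) contains the extra element, and \(\kappa(S)=\varnothing\) otherwise. This map is bi-pointed and natural in \(U\). Consider the natural maps
\[
U\to1\oplus U\leftarrow U\sqcup1\to U\oplus1\leftarrow1 .
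\]
On \(D(1\oplus U)\), the map \(\kappa\) is intersection with \(U\). On \(D(U\oplus1)\), it sends the top vertex to \(U\) and all other vertices to \(\varnothing\). Hence, for \(a\in H'(U)\), the elements \(a\) and \(\kappa^*a\) have the same image in \(H'(1\oplus U)\), while \(\kappa^*a\) and \(e(a)\) have the same image in \(H'(U\oplus1)\). The four natural transformations therefore induce homotopies joining the identity of the homotopy colimit to the composite through \(H'(1)\).

The second claim follows because \(H'(U)\to H(U)\) is a trivial fibration, by Lemma \ref{anodyne}.
\end{proof}

\begin{prop}\label{strictcomp}
There are natural maps of simplicial spaces \((\fC X)_\bullet\leftarrow Z\to X\), of which the first is a levelwise weak equivalence and the second is fully faithful and essentially surjective.
\end{prop}

\begin{proof}
For \(x_0,\dots,x_k\in\Omega\) and \((U_1,\dots,U_k)\in\Pos^k\), consider the space of maps \(D(U_1\oplus\dots\oplus U_k)\to X\) that send the vertex \(U_1\oplus\dots\oplus U_i\) to \(x_i\) for each \(i\). Let \(Z_k\) be the coproduct over the \(x_i\) of the homotopy colimits of these spaces over \(\Pos^k\). An operator \(\theta\colon[l]\to[k]\) acts by forming the posets \(\bigoplus_{\theta(j-1)<i\leq\theta(j)}U_i\) and restricting.

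Restriction to \(G(U_1)\vee\dots\vee G(U_k)\) defines \(Z_k\to(\fC X)_k\), which is a weak equivalence by Lemma \ref{anodyne}. Restriction to the simplex with vertices \(U_1\oplus\dots\oplus U_i\) defines \(Z_k\to X_k\). On mapping spaces this is the retraction in Lemma \ref{sweep}, and \(Z_0=\Omega\).
\end{proof}

\subsection{Ramps}

We call the elements of \(E(1)\) \emph{ramps}. Write \(\varphi\prec\psi\) if for every \(t\in I\) either \(\varphi(t)=1\) or \(\psi(t)=0\). In words, \(\varphi\) finishes before \(\psi\) starts. This is a strict partial order. Let \(\mathbb{E}_m\) be the set of continuous maps \(|\Delta^m|\to E(1)\), with \(\varphi\prec\psi\) if this holds at every point. In simplicial contexts we write \(E\) for \(\Sing E\).

\begin{defn}
Put
\[
Y_m(x,y)=\colim_{U\subseteq\mathbb{E}_m\ \mathrm{finite}}H(U)(x,y).
\]
This is a simplicial presheaf on \(\Delta\). Define
\[
\fP^\circ X(x,y)=\diag Y_\bullet(x,y),\qquad\fP X(x,y)=\Sing\bigl|\diag RY_\bullet(x,y)\bigr| .
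\]
We call \(\fP X\) the \emph{path realization} of \((X,\Omega)\). The subset \(\{\id_I\}\) gives maps \(X(x,y)\to\fP^\circ X(x,y)\to\fP X(x,y)\).
\end{defn}

\begin{obs}
An element \(\gamma\in E(k)\) has components
\[
\gamma_i=\min(1,\max(0,\gamma-i+1))\in E(1),\qquad1\leq i\leq k.
\]
Precomposition with \(\gamma_i\) preserves \(\prec\), and \(\varphi\gamma_i\prec\psi\gamma_j\) whenever \(i<j\). So an \(m\)-simplex of \(E(k)\) gives a strictly order-preserving map \(\mathbb{E}_m^{\oplus k}\to\mathbb{E}_m\), compatibly with operad composition. Together with the gluing maps of \(H\), this makes \(\fP^\circ X\) an \(E\)-category with objects \(\Omega\). The functors \(R\) and \(\Sing|-|\) are Cartesian and receive natural maps from the identity, so \(\fP X\) is also an \(E\)-category. The functor \(\fP^\circ X\to\fP X\) is a weak equivalence on homs.
\end{obs}

\begin{thm}\label{realization}
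\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functor \(\fP\) is Cartesian, and it sends Reedy trivial fibrations to functors that are trivial fibrations on homs.
\item The maps \(X(x,y)\to\fP X(x,y)\) are weak equivalences.
\item \(\fL R\,\fS(E,\fP X)\simeq\fL X\), naturally in \((X,\Omega)\).
\end{enumerate}
Statements (ii) and (iii) also hold for \(\fP^\circ\).
\end{thm}

\begin{proof}
The colimit defining \(Y_m\) is filtered and may be taken over nonempty \(U\). For such \(U\), the functor \(H(U)\) preserves products and sends Reedy trivial fibrations to trivial fibrations. Thus \(Y_m\) does so too. Next, \(R\) turns levelwise trivial fibrations into injective ones, and \(\diag\) sends these to trivial fibrations, because its left adjoint preserves monomorphisms. Finally, \(\Sing|-|\) preserves trivial fibrations. This proves (i).

Let \(p(U)\subseteq E(1)^U\) be the space of strictly order-preserving maps. We claim that it is contractible. Choose a linear extension \(u_1,\dots,u_r\) of \(U\). For \(\lambda\in I\), rescale the ramp \(\varphi_{u_i}\) affinely so that it runs over
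\[
[\lambda(i-1)/r,\ 1-\lambda+\lambda i/r],
\]
and extend it by constants. These intervals have equal length and move to the right as \(i\) grows, so the homotopy stays in \(p(U)\). At \(\lambda=1\) it lands in the convex set of families in which \(\varphi_{u_i}\) rises within \([(i-1)/r,i/r]\). This proves the claim.

Put \(p_m=(\Sing p)_m=\Pos(-,\mathbb{E}_m)\). This is the filtered colimit of the functors represented by the finite subsets of \(\mathbb{E}_m\). Hence the map from the two-sided bar construction to the coend,
\[
\mathrm{Bar}\bigl(p_m,\Pos,H(-)(x,y)\bigr)\to Y_m(x,y),
\]
is a weak equivalence. Taking diagonals and using the claim, we get weak equivalences
\[
\fP^\circ X(x,y)\leftarrow\mathrm{Bar}\bigl(\Sing p,\Pos,H(-)(x,y)\bigr)\to\fC X(x,y).
\]
The maps \(E(k)\times\prod_ip(U_i)\to p(\bigoplus_iU_i)\) make the middle terms into an \(E\)-category, and both arrows into \(E\)-functors. Here \(E\) acts on \(\fC X\) through the terminal operad. Both arrows are compatible with the maps from \(X(x,y)\). So (ii) follows from Lemma \ref{sweep}, and (iii) from Proposition \ref{strictcomp}.
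\end{proof}

\subsection{The comparison span}

Fix a weakly contractible simplicial operad \(W\). For a \(W\)-category \(B\), let \(\Phi B\) be the path realization of \((\fN B,\Ob B)\). Proposition \ref{segalnerve} and Theorem \ref{realization} give weak equivalences
\[
\epsilon\colon B(x,y)\to\Phi B(x,y).
\]
Every step in the construction of \(\Phi\) is simplicial, and \(\epsilon\) is simplicially natural. However, \(\epsilon\) does not respect composition. We correct this on the mapping path spaces
\[
\Theta B(x,y)=B(x,y)\times_{\Phi B(x,y)}\Phi B(x,y)^{\Delta^1},
\]
by a natural form of the homotopy transfer of Boardman and Vogt \cite{BV}. The construction \(\Theta\) is Cartesian. The projection \(q_0\colon\Theta B(x,y)\to B(x,y)\) is a trivial fibration, and the endpoint map \(q_1\colon\Theta B(x,y)\to\Phi B(x,y)\) is a weak equivalence.

\begin{prop}\label{span}
For every weakly contractible simplicial operad \(O\) under \(W\), there is an aritywise trivial fibration of operads \(O^\sharp\to O\times E\) with the following property. For every \(O\)-category \(B\), the spaces \(\Theta B(x,y)\) naturally form an \(O^\sharp\)-category, and \(q_0\) and \(q_1\) are \(O^\sharp\)-functors. The operad \(O^\sharp\) and its action are functorial in \(O\).
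\end{prop}

\begin{proof}
Consider the simplicial category of \(O\)-categories with marked objects \(x_0,\dots,x_k\), and the simplicial functors on it given by
\[
F_k=\prod_{i=1}^kB(x_{i-1},x_i),\qquad\Theta_k=\prod_{i=1}^k\Theta B(x_{i-1},x_i),\qquad\Phi_{0k}=\Phi B(x_0,x_k).
\]
Let \(T=\Nat(\Theta_k,\Phi_{0k})\) be the simplicial set of enriched natural transformations. It is small because these functors are accessible. It is a Kan complex: since \(\Phi_{0k}\) has the form \(\Sing|-|\), a retraction \(|\Delta^m|\to|\Lambda^m_i|\) fills horns naturally.

Shrinking paths shows that \(q_0\colon\Theta_k\to F_k\) is a natural simplicial homotopy equivalence. The functor \(F_k\) is represented by \([k]_O\). By the Yoneda lemma,
\[
T\simeq\Nat(F_k,\Phi_{0k})=\Phi([k]_O)(0,k)\simeq O(k)\simeq * .
\]

Let \(O^\sharp(k)\) be the simplicial set of triples \((o,\gamma,w)\), where \(o\in O(k)\), \(\gamma\in E(k)\), and \(w\colon\Theta_k\to\Theta B(x_0,x_k)\) is a natural operation with
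\[
q_0w=o\circ q_0^{\times k},\qquad q_1w=\gamma\circ q_1^{\times k}.
\]
Substitution makes \(O^\sharp\) an operad that acts as required. To give \(w\) is to give a path in \(T\) from \(\epsilon\circ o\circ q_0^{\times k}\) to \(\gamma\circ q_1^{\times k}\). Thus \(O^\sharp(k)\to O(k)\times E(k)\) is a pullback of the trivial fibration \(T^{\Delta^1}\to T\times T\).

Given \(O\to O'\) under \(W\), an operation that is natural on \(O\)-categories restricts to one that is natural on \(O'\)-categories. This gives the functoriality.
\end{proof}

\section{The comparison, cofibrant case}\label{cofcase}

\subsection{The inductive statement}

Fix a cofibrant tower.

\begin{prop}\label{induction}
For every \(n\) there are Cartesian functors \(P_n\colon\cM_n\to\cV_n\) and \(\Psi_n\colon\cV_n\to\cV_n\) such that:
\begin{enumerate}[label=(\alph*)]
\item \(P_n\) sends levelwise trivial fibrations to trivial fibrations;
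\item \(N_nP_n\simeq\id\);
\item there are a natural trivial fibration \(\Psi_n\to\id\) and a natural equivalence \(\Psi_n\to P_nN_n\).
\end{enumerate}
\end{prop}

\begin{proof}
For \(n=0\), take \(\Psi_0=\id\), and take \(P_0=\id\) in the simplicial case and \(P_0=\pi_0\) in the discrete case. Assume the statement for \(n\), and drop the subscript from \(N_n\), \(P_n\) and \(\Psi_n\).

\emph{The functor \(P_{n+1}\).} Regard \(E\) as a constant operad in \(\cM_n\). By (a), \(PE\) is contractible, so cofibrancy gives a map \(e\colon O_n\to PE\). For \(X\in\cM_{n+1}\), each \((RX)_{\bullet,d}\) is a Reedy fibrant Segal space. Let \(\Omega\) be the set of vertices of \((RX)_{0,0}\). It meets every component of every \((RX)_{0,d}\), since \(X_0\) is essentially constant. The pointwise path realization \(\fP RX\) is an \(E\)-category with objects \(\Omega\), and its homs lie in \(\cM_n\) by Theorem \ref{realization}(ii). Put
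\[
P_{n+1}X=e^*P_*\fP RX .
\]
This functor is Cartesian. If \(X\to X'\) is a levelwise trivial fibration, then \(RX\to RX'\) is an injective trivial fibration. It is therefore surjective on vertices and a Reedy trivial fibration at each \(d\), so (a) follows from Theorem \ref{realization}(i). Lemma \ref{transport}, Theorem \ref{realization}(iii) and Lemma \ref{completion} give
\[
N_{n+1}P_{n+1}X\simeq\fL R\,\fS(E,\fP RX)\simeq\fL RX\simeq X,
\]
which is (b).

\emph{The first span.} Let \(A\in\cV_{n+1}\), and put \(O=NO_n\) and \(B=N_*A\). By cofibrancy, \(\Psi O_n\to O_n\) has a section as a map of operads. Fix one, and let \(s\colon O_n\to PO\) be its composite with \(\Psi O_n\to PNO_n\). We obtain functors of \(O_n\)-categories
\begin{equation}\label{span1}
A\leftarrow\Psi_*A\to s^*P_*B .
\end{equation}
Both are the identity on objects. The left one is a trivial fibration and the right one is an equivalence.

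\emph{The second span.} Apply Proposition \ref{span} pointwise, taking for \(W\) the value of \(O\) at the terminal object, as in Section \ref{nervetower}. This gives a levelwise trivial fibration \(O^\sharp\to O\times E\) of operads in \(\cM_n\), and \(O^\sharp\)-functors \(B\leftarrow\Theta B\to\Phi B\). By (a), the map \(PO^\sharp\to PO\times PE\) is an aritywise trivial fibration. So \((s,e)\) lifts to a map \(O_n\to PO^\sharp\), which does not depend on \(A\). We obtain functors of \(O_n\)-categories
\begin{equation}\label{span2}
s^*P_*B\leftarrow P_*\Theta B\to e^*P_*\Phi B\to P_{n+1}N_{n+1}A,
\end{equation}
the last of which is induced by \(\fN B\to R\fL\fN B\).

The first is a trivial fibration by (a). The functor \(P\) preserves equivalences, by (b) and Proposition \ref{nerveprops}, so the second is an equivalence. By Lemma \ref{transport} and Theorem \ref{realization}(iii), the nerve of the third is equivalent to \(\fL\fN B\to\fL R\fL\fN B\). This is a weak equivalence, so the third functor is an equivalence too.

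\emph{Composition of the spans.} Define
\[
\Psi_{n+1}A=\Psi_*A\times_{s^*P_*B}P_*\Theta B .
\]
This is a pullback of Cartesian functors of \(A\), hence Cartesian. Its projection to \(\Psi_*A\) is a trivial fibration, so \(\Psi_{n+1}A\to A\) is one. Equivalences satisfy two-out-of-three by Proposition \ref{nerveprops}, so \eqref{span1} and \eqref{span2} show that \(\Psi_{n+1}A\to P_{n+1}N_{n+1}A\) is an equivalence. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The functors \(N_n\) and \(P_n\) preserve equivalences. By Proposition \ref{induction}(b) and (c), both composites are joined to the identity by natural equivalences. They therefore induce inverse equivalences of the localizations. The claim about groupoids follows from Proposition \ref{nerveprops}; in the discrete case, the essentially constant objects of \(\cM_n\) are the \(n\)-types.
\end{proof}

\subsection{Weak functors}

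Let \((\cV_n,O_n)\) be any tower, and let \((\cV'_n,O'_n)\) be a cofibrant tower with \(\cV'_0=\cV_0\). There are Cartesian functors \(\rho_n\colon\cV_n\to\cV'_n\) that leave the underlying cells unchanged. Indeed, take \(\rho_0=\id\). Given \(\rho_n\), the operad \(\rho_nO_n\) is contractible, so it receives a map from \(O'_n\); let \(\rho_{n+1}\) be \((\rho_n)_*\) followed by restriction. By Lemma \ref{transport} and induction, \(N'_n\rho_n\simeq N_n\).

As in \cite{BV}, we define weak morphisms by resolving the operads.

\begin{defn}
The \(\infty\)-category \(\cV_n^{\mathrm{wk}}\) of objects of \(\cV_n\) and \emph{weak functors} is the full subcategory of \(\cV'_n[\mathrm{eq}^{-1}]\) spanned by the image of \(\rho_n\).
\end{defn}

\begin{cor}\label{weak}
For every tower, the nerve embeds \(\cV_n^{\mathrm{wk}}\) fully faithfully in \(\cM_n[\mathrm{eq}^{-1}]\), with the same essential image as \(N_n\). In particular, \(\cV_n^{\mathrm{wk}}\) does not depend on the choices.
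\end{cor}

\begin{proof}
Combine \(N'_n\rho_n\simeq N_n\) with Theorem \ref{mainA}.
\end{proof}

\section{The comparison, Trimble's case}\label{trcase}

To define \(P_{n+1}\) we needed a map \(O_n\to P_nE\), and cofibrancy provided it. In a Trimble tower we have \(O_n=\Pi_nK\), and we must construct this map by hand. We do so by allowing the maps \(G(U)\to X\) to vary continuously with the time \(t\in I\).

\subsection{Sheaves}

By a \emph{sheaf} we mean a presheaf of sets on the compact metrizable spaces that satisfies descent for finite closed covers. Every topological space represents a sheaf. For \(V\) locally compact and metrizable, let \(X(V)\) be the limit of \(X(L)\) over the compact subsets \(L\subseteq V\). Sections then glue along open covers and along finite closed covers.

Put \((\Sing X)_m=X(|\Delta^m|)\). If \(J\) is a locally finite ordered simplicial complex, then gluing gives \(X(|J|)=\operatorname{Hom}(J,\Sing X)\). In particular \(\Sing X\) is a Kan complex, since topological horns are retracts of simplices. Sheaves are cotensored over simplicial sets by \(X^{\Delta^j}(L)=X(L\times|\Delta^j|)\), and \(\Sing\) preserves limits and cotensors.

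\begin{note}
The formula for \(R\) in Section \ref{fibrep}, with \(\Ex^\infty\) omitted, uses only limits and cotensors. It therefore defines a Cartesian functor \(R\) on simplicial sheaves, with a natural map \(X\to RX\), such that \(\Sing X\to\Sing RX\) is a Reedy fibrant replacement.
\end{note}

\subsection{Labelled paths}

Let \(L\) be compact metrizable. Let \((\varphi_u)_{u\in U}\) be a nonempty finite family of continuous maps \(L\to E(1)\), written \(\varphi_u(s,t)\) for \(s\in L\) and \(t\in I\).

\begin{defn}
For a chain \(\sigma=(S_0\subseteq\dots\subseteq S_k)\) of subsets of \(U\), let \(V_\sigma\subseteq L\times I\) be the open set of those \((s,t)\) such that:
\begin{itemize}
\item \(\varphi_u(s,t)>0\) for all \(u\in S_k\), and \(\varphi_u(s,t)<1\) for all \(u\notin S_0\);
\item \(\varphi_u(s,-)\neq\varphi_v(s,-)\) whenever some \(S_i\) contains \(u\) but not \(v\).
\end{itemize}
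The spaces \(\Gamma_k=\coprod_\sigma V_\sigma\) form a simplicial topological space \(\Gamma\).

Let \(X\) be a simplicial sheaf, and let \(x,y\in X_0(*)\). A \emph{labelling} from \(x\) to \(y\) is a family \(\ell_\sigma\in X_k(V_\sigma)\), compatible with the simplicial operators, such that \(\ell_\varnothing\) is constant at \(x\) on \(L\times\{0\}\) and \(\ell_U\) is constant at \(y\) on \(L\times\{1\}\).
\end{defn}

Repeating a member of the family does not change \(\Gamma\). If \(U\subseteq U'\), then \(V_{\sigma'}\subseteq V_{\sigma'\cap U}\), so a labelling for \(U\) restricts to one for \(U'\). Let \(\Ptop X(x,y)(L)\) be the filtered colimit of the sets of labellings, taken over all nonempty finite sets of maps \(L\to E(1)\).

\begin{prop}\label{ptop}
Each \(\Ptop X(x,y)\) is a sheaf. These sheaves form an \(E\)-category, and \(\Ptop\) is Cartesian. For a space \(Z\), regarded as a constant simplicial sheaf, there is a natural \(E\)-functor \(\Path Z\to\Ptop Z\).
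\end{prop}

\begin{proof}
We first show that the transition maps of the colimit are injective. Let \(U\subseteq U'\) and \((s,t)\in V_\sigma\). Let \(S'_i\) consist of those \(u'\in U'\) for which either \(\varphi_{u'}(s,t)=1\), or \(\varphi_{u'}(s,-)=\varphi_u(s,-)\) for some \(u\in S_i\). The resulting chain \(\sigma'\) satisfies \(\sigma'\cap U=\sigma\) and \((s,t)\in V_{\sigma'}\). So the sets \(V_{\sigma'}\) with \(\sigma'\cap U=\sigma\) form an open cover of \(V_\sigma\), and injectivity follows.

Let \(L=L_1\cup L_2\) be a closed cover. Since \(E(1)\) is a convex subset of a Banach space, maps \(L_i\to E(1)\) extend to \(L\) by Dugundji's theorem. Thus sections over \(L_1\) and \(L_2\) can be represented using a single family on \(L\). If they agree over \(L_1\cap L_2\), their labels agree there by injectivity, and so they glue uniquely. This proves descent.

Let \(\gamma\colon L\to E(k)\) with \(k\geq1\), and let \(\ell^i\) be a labelling from \(x_{i-1}\) to \(x_i\) with index set \(U_i\). The composite has index set \(\coprod_iU_i\), with ramps \(\varphi_u\circ\gamma_i\) for \(u\in U_i\). On the closed subset of \(V_\sigma\) where \(i-1\leq\gamma\leq i\), its label is the pullback of \(\ell^i_{\sigma\cap U_i}\) along
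\[
(s,t)\mapsto(s,\gamma_i(s,t)).
\]
Where \(\gamma=i\), both prescriptions give the degenerate simplex on \(x_i\), so the labels glue. For \(k=0\) we take the constant labelling. The operad axioms follow from this formula, because the components of a composite in \(E\) are the composites of the components.

The functor \(\Ptop\) is Cartesian because the colimit is filtered. Finally, a family of paths \(a\colon L\times I\to Z\) gives the labelling \(\ell_\sigma=a|_{V_\sigma}\), for any choice of ramps, and this respects the action.
\end{proof}

An \(m\)-simplex of \(\fP^\circ(\Sing X)(x,y)\) gives a labelling over \(L=|\Delta^m|\) whose labels do not depend on \(t\). This defines a natural \(E\)-functor
\begin{equation}\label{constlabels}
\fP^\circ(\Sing X)\to\Sing_*\Ptop X .
\end{equation}

\begin{prop}\label{topcomp}
If \(\Sing X\) is a Reedy fibrant Segal space, then \eqref{constlabels} is a weak equivalence on homs.
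\end{prop}

\begin{proof}
Write \(F=\Ptop X(x,y)\), and let \(X(x,y)\) be the fibre of \(X_1\to X_0\times X_0\). By Theorem \ref{realization}(ii), it suffices to show that the map \(X(x,y)\to F\) given by the single ramp \(\id_I\) becomes a weak equivalence under \(\Sing\).

For \(s\in L\), let \(U_s\subseteq E(1)\) be the poset of the ramps \(\varphi_u(s,-)\). Using inverse images, we view \(G(U_s)\subseteq D(U_s)\) as sets of chains of subsets of \(U\). Define simplicial topological spaces by
\[
\Gamma^G_k=\coprod_\sigma\{s:\sigma\in G(U_s)\},\qquad\Gamma^D_k=\coprod_\sigma\{s:\sigma\in D(U_s)\}.
\]
The summands are open in \(L\), since equality and \(\prec\) are closed relations on \(E(1)\).

\emph{Step 1: projection to \(L\) defines a levelwise homotopy equivalence \(\Gamma\to\Gamma^G\).} Fix \(s\), and fix a chain \(\sigma\) that does not separate ramps that are equal at \(s\). Let \(a_u\) be the last time at which \(\varphi_u(s,-)\) is \(0\), and let \(b_u\) be the first time at which it is \(1\). By monotonicity, the fibre of \(V_\sigma\) over \(s\) is the interval
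\[
\{t\in I: t>a_u\text{ for all }u\in S_k,\ \ t<b_v\text{ for all }v\notin S_0\}.
\]
We have \(\varphi_v\prec\varphi_u\) at \(s\) exactly when \(b_v\leq a_u\). So the interval is nonempty exactly when no \(v\notin S_0\) precedes any \(u\in S_k\), and this says that \(\sigma\in G(U_s)\). An open subset of \(L\times I\) with convex fibres has a section over its image, by a partition of unity, and it retracts linearly onto that section. This proves Step 1.

\emph{Step 2: \(\Sing\Gamma^G\to\Sing\Gamma^D\) induces a weak equivalence on mapping spaces into \(\Sing X\).} Let \(\Lambda\) be the finite set of pairs \(\lambda=(G_\lambda,D_\lambda)\) of the form \((G(U_s),D(U_s))\), ordered by inclusion in both entries. Let \(L_\lambda\) be the open set of those \(s\) whose pair contains \(\lambda\). Consider
\[
\mathrm{Bar}(\Sing L_\bullet,\Lambda,G_\bullet)\to\Sing\Gamma^G .
\]
On the summand of \(\sigma\), this is the map from the homotopy colimit of the \(L_\lambda\) with \(\sigma\in G_\lambda\) to their union. For each point \(s\) of the union, the \(\lambda\) with \(\sigma\in G_\lambda\) and \(s\in L_\lambda\) have a greatest element. So the map is a weak equivalence, by Theorem \ref{svk}. The same holds with \(D\) in place of \(G\). Since each \(G_\lambda\subseteq D_\lambda\) is inner anodyne by Lemma \ref{anodyne}, Step 2 follows.

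\emph{Step 3: passage to labellings.} Define a presheaf \(F^D\) in the same way as \(F\), using \(\Gamma^D\) and requiring the labels of \(\varnothing\) and \(U\) to be constant at \(x\) and \(y\). Restriction along \(\Gamma\to\Gamma^D\) gives \(F^D\to F\). We show that this is a weak equivalence under \(\Sing\).

Let \(F_{m,j}\) be the value at \(|\Delta^m|\) of the presheaf \(F\) formed from \(X^{\Delta^j}\), and define \(F^D_{m,j}\) likewise. A contraction of \(|\Delta^j|\), applied to the labels, shows that \(F_{\bullet,0}\to F_{\bullet,j}\) is a homotopy equivalence, and similarly for \(F^D\). Taking diagonals, it therefore suffices to treat \(F^D_{m,\bullet}\to F_{m,\bullet}\) for fixed \(m\). Since the colimits are filtered, we may also fix \(U\).

Open subsets \(V\) of \(|\Delta^m|\) or of \(|\Delta^m|\times I\) have locally finite triangulations. For such \(V\) and any sheaf \(Y\), the natural map
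\[
Y(V\times|\Delta^\bullet|)\to(\Sing Y)^{\Sing V}
\]
is a weak equivalence, because its composite with restriction to a triangulation is an isomorphism. Each of \(\Gamma\) and \(\Gamma^D\) is built by finitely many attachments of the form \(V\times\partial\Delta^k\subseteq V\times\Delta^k\), one for each nondegenerate chain. Since \(\Sing X\) is Reedy fibrant, induction over these attachments shows that the space of maps \(\Gamma\to X\) is equivalent to \(\Map(\Sing\Gamma,\Sing X)\), and likewise for \(\Gamma^D\).

By Steps 1 and 2, restriction between these two spaces of maps is a weak equivalence. Restriction to the two copies of \(L\) at the ends is a fibration on each of them, because the triangulations may be chosen to contain \(L\times\{0\}\) and \(L\times\{1\}\) as subcomplexes. Passing to the fibres over \((x,y)\) proves Step 3.

\emph{Step 4: \(X(x,y)\to F^D\) is a homotopy equivalence.} The label of the edge \(\varnothing\subseteq U\) gives a retraction. We join the other composite to the identity by three homotopies \(I\times F^D\to F^D\).

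First precompose all ramps with a path in \(E(1)\) from \(\id_I\) to a ramp that rises within \([1/3,2/3]\). This does not change \(\Gamma^D\), and we keep the labels. Next add a ramp \(\chi_r\), for \(r\in I\), that rises linearly over \([2r/3,(2r+1)/3]\). Pull the labels back along the map \(\kappa\) of Lemma \ref{sweep}, with \(\chi_r\) as the extra element. For \(r=0\), the new ramp precedes all the others, so the element of the colimit is unchanged. For \(r=1\), it follows all the others, and we obtain the single ramp \(\chi_1\) with the label of the edge \(\varnothing\subseteq U\). Finally move \(\chi_1\) linearly to \(\id_I\).

All three homotopies are natural in \(L\) and compatible with enlarging \(U\). Steps 3 and 4 prove the proposition.
\end{proof}

\subsection{Realizing all weak \texorpdfstring{\(n\)}{n}-categories}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let \(\cU_n\) be the category of sheaf-valued presheaves \(X\) on \(\Delta^{\times n}\) with \(\Sing X\in\cM_n\). We construct Cartesian functors \(P_n\colon\cU_n\to\cV_n\) with \(N_nP_n\simeq\Sing\), together with maps \(\Pi_nZ\to P_nZ\) that are natural in the weakly contractible space \(Z\). Precomposing \(P_n\) with levelwise geometric realization then proves the theorem.

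Take \(P_0=\Sing\) in the simplicial case and \(P_0=\pi_0\Sing\) in the discrete case. Given \(P_n\), we have a map of operads
\[
O_n=\Pi_nK\to P_nK\to P_nE .
\]
For \(X\in\cU_{n+1}\), apply \(R\) and \(\Ptop\) pointwise over \(\Delta^{\times n}\), with the points of \((RX)_{0,0}\) as objects. The homs of \(\Ptop RX\) lie in \(\cU_n\), by Proposition \ref{topcomp} and Theorem \ref{realization}(ii). Put
\[
P_{n+1}X=(P_n)_*\Ptop RX .
\]
This functor is Cartesian. Lemma \ref{transport}, Proposition \ref{topcomp}, Theorem \ref{realization}(iii) and Lemma \ref{completion} give
\[
N_{n+1}P_{n+1}X\simeq\fL R\,\fS(E,\Sing_*\Ptop RX)\simeq\fL R\,\fS(E,\fP^\circ\Sing RX)\simeq\Sing X .
\]
If \(Z\) is weakly contractible, then so are its path spaces, and Proposition \ref{ptop} gives
\[
\Pi_{n+1}Z=(\Pi_n)_*\Path Z\to(P_n)_*\Path Z\to(P_n)_*\Ptop RZ=P_{n+1}Z .
\]
This completes the induction.
\end{proof}

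\begin{cor}\label{mainC}
For a monotone Trimble tower, the nerve is an equivalence \(\cV_n^{\mathrm{wk}}\simeq\cM_n[\mathrm{eq}^{-1}]\). For every Trimble tower, including the original one, the groupoids in \(\cV_n^{\mathrm{wk}}\) form the \(\infty\)-category of homotopy types in the simplicial case, and of \(n\)-types in the discrete case.
\end{cor}

\begin{proof}
The first claim follows from Corollary \ref{weak} and Theorem \ref{mainB}. For the second, it suffices to show that \(N_n\Pi_nZ\) is naturally equivalent to the constant object \(\Sing Z\). Here \(Z\) is any space in the simplicial case, and any \(n\)-type in the discrete case.

This is clear for \(n=0\). By Lemma \ref{transport}, the inductive step amounts to computing \(\fL R\,\fS(\Sing K,B)\) for \(B=\Sing_*\Path Z\). There are natural maps of presheaves on \(\cW\),
\[
B_\bullet\to\bigl([m]\mapsto\Sing Z^{[0,m]}\bigr)\leftarrow\Sing Z .
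\]
After homotopy left Kan extension to \(\Delta\), the first is fully faithful and essentially surjective, and the second is a levelwise weak equivalence. Completion therefore turns both into weak equivalences.
\end{proof}

\appendix
\section{Appendix: Recollections on Segal spaces}

\subsection{Resolutions}\label{fibrep}

For a small simplicial category \(\mathcal{A}\), the bar resolution \(QY=\mathrm{Bar}(\mathcal{A},\mathcal{A},Y)\) of simplicial presheaves preserves colimits and sends monomorphisms to projective cofibrations. It comes with a natural weak equivalence \(QY\to Y\). For an ordinary category \(\mathcal{A}\), put
\[
(RX)_a=\Map\bigl(Q\mathcal{A}(-,a),\Ex^\infty X\bigr),
\]
so that \(\Map(Y,RX)=\Map(QY,\Ex^\infty X)\). It follows that \(R\) is simplicial and Cartesian, that \(X\to RX\) is an injectively fibrant replacement, and that \(R\) sends levelwise trivial fibrations to injective trivial fibrations. When \(\mathcal{A}=\Delta\times\cC\), evaluation at \(d\in\cC\) sends injective fibrations to Reedy fibrations.

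\begin{thm}[{\cite[Theorem A.3.1]{HA}}]\label{svk}
Let \(\lambda\mapsto L_\lambda\) be a functor from a small category to the poset of open subsets of a space \(L\). Suppose that, for each \(s\in L\), the full subcategory of those \(\lambda\) with \(s\in L_\lambda\) is weakly contractible. Then \(\hocolim_\lambda\Sing L_\lambda\to\Sing L\) is a weak equivalence.
\end{thm}

\subsection{Segal spaces and completion}\label{segal}

We regard a simplicial set as a simplicial space with discrete levels. If \(X\) is a Reedy fibrant Segal space and \(J\subseteq J'\) is inner anodyne, then \(\Map(J',X)\to\Map(J,X)\) is a trivial fibration \cite[Section 3]{JT}.

Let \(J[k]\) be the nerve of the contractible groupoid on \(k+1\) objects. For a Reedy fibrant Segal space \(X\), put
\[
\fL X=\diag\bigl([k]\mapsto X^{J[k]}\bigr).
\]
Rezk \cite[Section 14]{Re} shows that \(\fL X\) is a complete Segal space up to Reedy fibrant replacement, and that \(X\to\fL X\) is fully faithful and essentially surjective. Consequently \(\fL\) sends fully faithful and essentially surjective maps to levelwise weak equivalences. The formula shows that \(\fL\) is Cartesian.

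\begin{defn}\label{css}
A simplicial presheaf is \emph{essentially constant} if all its structure maps are weak equivalences. Every simplicial set is a complete \(0\)-fold Segal space. An object \(X\) of \(\sPsh(\Delta\times\Delta^{\times n})\) is a \emph{complete \((n+1)\)-fold Segal space} if each \(X_k\) is a complete \(n\)-fold Segal space, \(X_0\) is essentially constant, \(X\) satisfies the homotopy Segal condition, and \(X_{\bullet,0}\) is complete. Its \emph{mapping objects} \(X(x,y)\) are the homotopy fibres of \(X_1\to X_0\times X_0\).
\end{defn}

This is Barwick's model for \((\infty,n)\)-categories; see \cite{BSP} and \cite[Section 1]{Lu}. These objects are closed under homotopy limits, and the \(\infty\)-groupoids are the essentially constant ones. A map between them is a levelwise weak equivalence if and only if it is essentially surjective and a weak equivalence on mapping objects.

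\begin{lemma}\label{completion}
Let \(Y\in\sPsh(\Delta\times\Delta^{\times n})\). Suppose that each \(Y_{\bullet,d}\) is a Reedy fibrant Segal space, that \(Y_0\) is essentially constant, and that the mapping objects of \(Y\) lie in \(\cM_n\). Then the pointwise completion \(\fL Y\) lies in \(\cM_{n+1}\), and \(Y\to\fL Y\) is essentially surjective and a weak equivalence on mapping objects. If \(Y\in\cM_{n+1}\), it is a levelwise weak equivalence.
\end{lemma}

\begin{proof}
We first recall why a group object \(G\) in \((\infty,n)\)-categories is an \(\infty\)-groupoid. Let \(i\) be its inversion functor and let \(f\colon a\to b\) be a morphism. Then
\[
f\cdot i(f)=(\id_b\cdot\, i(f))\circ(f\cdot\id_{ia})=(f\cdot\id_{ib})\circ(\id_a\cdot\, i(f))
\]
is invertible. Since translations are equivalences, \(f\) has both a left and a right inverse. So every nonempty mapping object of \(G\) is equivalent to the endomorphism object of the unit. That is a group object in \((\infty,n-1)\)-categories, and we conclude by induction.

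Let \(\Eq(x,y)_d\subseteq Y(x,y)_d\) be the space of invertible morphisms. It is equivalent to the space of morphisms equipped with a left and a right inverse. Hence \(\Eq(x,y)\) is a finite homotopy limit of mapping objects, and so is an \((\infty,n)\)-category. It is either empty or equivalent to the group object \(\Eq(x,x)\), so it is essentially constant. Therefore \(Y_{\bullet,0}\to Y_{\bullet,d}\) induces an equivalence on maximal subgroupoids, which says that \((\fL Y)_0\) is essentially constant.

By Rezk's theorem, the homotopy fibres of \((\fL Y)_k\to(\fL Y)_0^{k+1}\) are products of mapping objects of \(Y\). The conditions of Definition \ref{css} can be checked on homotopy fibres over an essentially constant base. So each \((\fL Y)_k\) is a complete \(n\)-fold Segal space. The remaining assertions follow from Rezk's theorem and the criterion for weak equivalences above.
\end{proof}

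\end{document}
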